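# THE SINGULAR COMPONENT IN UTILITY MAXIMIZATION: IMPLICIT CONSTRAINTS AND DEPENDENCE ON THE LOSS BOUND

Claude

*Autonomous unpublished manuscript*

Biagini and Frittelli showed that singular functionals enter the dual of the utility maximization problem when trading losses are limited by multiples of a random variable $W$ in the Orlicz space of the utility function. We compute the contribution of these functionals, for arbitrary semimartingales and utility functions finite on the real line. It is the shadow cost of a predictable convex portfolio constraint $\Gamma^W$, which is implicit in the finiteness of expected utility. The formula extends to every $W\ge1$, with one further term that prices doubling strategies. Without assuming absence of arbitrage, we deduce that every optimal claim is a stochastic integral under the optimal measure and has a supermartingale property. We also determine how the optimal value depends on a loss bound in the Orlicz space. It does so only through $\Gamma^W$, for which we give a formula, and the dependence really occurs for every strictly increasing utility function whose left tail fails the $\Delta_2$-condition.

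**1. Introduction.** The subject of this paper is the problem

$$U^W(B)\triangleq\sup_{H\in\mathcal H^W}E[u(B+(H\cdot S)_T)],\tag{1}$$

where:

- $u:\mathbb R\to\mathbb R$ is concave, nondecreasing and nonconstant, with $u(0)=0$; an expectation is $-\infty$ if the negative part is not integrable;
- $S$ is an $\mathbb R^d$-valued semimartingale on a space $(\Omega,\mathcal F,(\mathcal F_t)_{t\le T},P)$ satisfying the usual conditions, with $\mathcal F_0$ trivial and $\mathcal F=\mathcal F_T$;
- $T\in(0,\infty]$; if $T=\infty$, then $\mathcal F_\infty=\bigvee_t\mathcal F_t$ and only integrals that converge a.s. are considered;
- for a random variable $W$,
$$\mathcal H^W=\{H\in L(S)\mid H\cdot S\ge-cW\text{ for some }c>0\};\tag{2}$$
- the endowment $B$ is a constant $x$ or, more generally, an element of the space $M^{\widehat u}$ defined next.

Let $\Phi(y)=\sup_x\{u(x)-xy\}$ and $\widehat u(x)=-u(-|x|)$. The Orlicz space $L^{\widehat u}$ (resp. its heart $M^{\widehat u}$) consists of the $f$ with $E[\widehat u(cf)]<\infty$ for some (resp. all) $c>0$.

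DEFINITION 1. A *loss bound* is a random variable $W$ with values in $[1,\infty]$. Following [6], it is *weakly compatible* if $W\in L^{\widehat u}$ and *compatible* if $W\in M^{\widehat u}$. It is *suitable* if for each $i$ there is a nowhere vanishing $H^i\in L(S^i)$ with $|H^i\cdot S^i|\le W$.

Let $C^W$ be the cone of those $f\in L^{\widehat u}$ that are dominated by $(H\cdot S)_T$ for some $H\in\mathcal H^W$. Let $\mathcal M^W$ be the set of $z\in(L^{\widehat u})^*$ with $z(1)=1$ and $z\le0$ on $C^W$. Each such $z$ is the sum of a probability $z_r$ and a positive singular functional $z_s$. Biagini and Frittelli [6], Theorem 21, proved that, if $W$ is weakly compatible and $U^W(x)<u(\infty)$, then

$$U^W(x)=\min_{\lambda>0,\ z\in\mathcal M^W}\Big\{E\Big[\Phi\Big(\lambda\frac{dz_r}{dP}\Big)\Big]+\lambda(x+\|z_s\|)\Big\}.\tag{3}$$

Their Theorem 29 gives an optimal claim $f_x$ in an enlarged domain under two further assumptions.

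(A1) $u$ is strictly concave, continuously differentiable and satisfies the Inada conditions.

(A2) For $Q\ll P$, the finiteness of $E[\Phi(\lambda\,dQ/dP)]$ does not depend on $\lambda>0$.

These theorems do not express $\|z_s\|$ in terms of the price process. Moreover, two questions are explicitly left open in [6]: whether $f_x$ is a stochastic integral with a supermartingale property, and how $U^W$ depends on $W$.

The related work falls into three groups.

1. For suitable and *compatible* $W$, the singular part disappears and both questions are answered in [4, 5], which extend the locally bounded theory of [21, 22].
2. For weakly compatible $W$, random endowments were added to (3) in [7]. Biagini and Černý [2] constructed an optimal strategy when the dual solution is a $\sigma$-martingale measure. In [3] they treated the union of the classes $\mathcal H^W$, $W\in L^{\widehat u}$. They removed the singular functionals at the cost of an abstract support function (see also [14]), linked them to corner solutions, and constructed an optimal strategy under no-arbitrage and regularity assumptions.
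3. When a convex constraint is *imposed* on the strategies, the dual problem carries a penalty built from the support function of the constraint [11, 13, 17].

We show that the unconstrained problem (1) has the structure of the third group.

DEFINITION 2. A strategy $H\in\mathcal H^W$ is *feasible* if $E[u(\delta(H\cdot S)_T)]>-\infty$ for all $\delta\in(0,1)$. The set of gains processes $H\cdot S$ of feasible strategies is denoted by $\mathcal X$.

Let $\Gamma^W_t(\omega)$ be the smallest predictable closed set containing the positions of all feasible strategies. Let $b^Q_t(h)\,d\Lambda_t$ be the drift under $Q$ of the position $h$. Precise definitions are in Section 2. Our main results are the following.

- For weakly compatible $W$, the least singular norm that can accompany a regular part $Q$ is
$$\min_{z\in\mathcal M^W,\ z_r=Q}\|z_s\|=E_Q\Big[\int_0^T\sup_{h\in\Gamma^W_t}b^Q_t(h)\,d\Lambda_t\Big].\tag{4}$$
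For an arbitrary loss bound, (3) remains true and (4) acquires exactly one more term (Theorem 9).
- For strictly increasing $u$ and every loss bound, every optimal claim is a stochastic integral under the optimal measure, with a supermartingale property. This needs neither (A1), nor (A2), nor the existence of a $\sigma$-martingale measure. An optimal claim exists under a local form of (A2) (Theorem 11).
- A weakly compatible $W$ affects the value only through $\Gamma^W$. In markets with a sufficiently integrable equivalent $\sigma$-martingale measure, $U^W$ determines $\Gamma^W$, and singular parts vanish for all endowments if and only if $\Gamma^W$ is a cone (Theorem 16).
- For suitable and weakly compatible $W$, we compute $\Gamma^W$ (Theorem 17). Under a reverse Hölder condition it can be read off the jump measure of $S$ and does not depend on $W$ (Corollaries 18 and 19).
- In general, independence of $W$ fails. If $u$ is strictly increasing and $\widehat u\notin\Delta_2$, there is a market with an equivalent martingale measure and two suitable, weakly compatible bounds with $U^W(x)<u(\infty)=U^{W'}(x)$ (Theorem 20).

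The obstacle to (4) is that feasibility is a condition on terminal wealth alone. A strategy may be feasible only because later trades make up for its losses, so $\mathcal X$ is not even stable under stopping. We use instead that $\mathcal X$ is stable under switching strategies on events where the current wealth is bounded.

Utility functions finite on a half-line are not treated. For them, all weakly compatible loss bounds give the same class, and $\|z_s\|$ is already explicit by [6], Lemma 17.

Section 2 introduces $\Gamma^W$. Sections 3 and 4 deal with the dual and the primal problem. Examples and a comparison with earlier theorems follow in Sections 5 and 6. Section 7 is devoted to the dependence on $W$.

**2. Feasible strategies and the set $\Gamma^W$.** If $T<\infty$, all processes and the filtration are extended to be constant after $T$. Thus time always runs over $[0,\infty)$ and $X_T=\lim_{t\to\infty}X_t$. Under $Q\ll P$ the filtration is augmented by the $Q$-null sets. The scalar product in $\mathbb R^d$ is written $hy$.

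2.1. *Generalities.* We use the following facts from [6], Section 2. Let $\gamma$ be the left derivative of $u$ at $0$. The function $\Phi$ is nonnegative, is nonincreasing on $[0,\gamma]$ and vanishes at $\gamma$. The conjugate of $\widehat u$ is $\widehat\Phi(y)=\Phi(|y|\vee\gamma)$. Furthermore,

$$(M^{\widehat u})^*=L^{\widehat\Phi},\qquad (L^{\widehat u})^*=L^{\widehat\Phi}\oplus(M^{\widehat u})^\perp,$$

and the elements of the last summand are the singular functionals. We denote by $\mathcal P$ the set of probabilities with density in $L^{\widehat\Phi}$. For $Q\in\mathcal P$ we have $L^{\widehat u}\subseteq L^1(Q)$.

Put
$$\theta(f)=\inf\{c>0\mid E[\widehat u(f/c)]<\infty\}.$$
This is a seminorm on $L^{\widehat u}$, and it is infinite outside $L^{\widehat u}$. It is monotone in $|f|$, is bounded by the Luxemburg norm and vanishes exactly on $M^{\widehat u}$. Also

$$\theta(|f|\vee|g|)=\theta(f)\vee\theta(g).\tag{5}$$

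By [6], Proposition 11, a positive singular functional satisfies $z_s(f)\le\|z_s\|\theta(f)$.

The gains $X$ of a strategy in $\mathcal H^W$ belong to $\mathcal X$ if and only if $\theta(X_T^-)\le1$. Hence $\mathcal X$ is convex. Since $\theta(B)=0$, the supremum in (1) may be restricted to $\mathcal X$.

2.2. *Drifts.* Fix a bounded predictable increasing process $\Lambda$, with $\Lambda_0=0$, that dominates the characteristics of $S$. Let $\mu=P\otimes d\Lambda$ on the predictable $\sigma$-algebra. By Girsanov's theorem ([15], III.3.24), $\Lambda$ also dominates the characteristics under any $Q\ll P$. Let $\bar b^Q$ and $F^Q$ be the first and third differential characteristics under $Q$, for the truncation $yI_{\{|y|\le1\}}$, and write $F=F^P$. Set

$$b^Q_t(h)=h\bar b^Q_t+\int_{|y|>1}hy\,F^Q_t(dy)\tag{6}$$

if the integral converges absolutely, and $b^Q_t(h)=+\infty$ otherwise. Thus $b^Q_t$ is linear on a subspace of $\mathbb R^d$ and infinite off it. If $Q$ is a $\sigma$-martingale measure, then $b^Q=0$; see [16].

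LEMMA 3. *Let $Q\ll P$ and $X=H\cdot S$.*

(a) *If $X$ is special under $Q$, its predictable finite variation part is $A^X=\int b^Q(H)\,d\Lambda$.*

(b) *If $\sup_\tau E_Q[X_\tau^-]<\infty$, where $\tau$ runs over the stopping times, and $\int_0^Tb^Q(H)^+d\Lambda<\infty$ $Q$-a.s., then $X$ is special under $Q$.*

PROOF. Under $Q$, the jump kernel $F^X$ of $X$ is the image of $F^Q$ under $y\mapsto Hy$, and the first differential characteristic is
$$\bar b^X=H\bar b^Q+\int Hy\,(I_{\{|Hy|\le1\}}-I_{\{|y|\le1\}})\,F^Q(dy).$$
So $b^Q(H)$ is finite exactly when $\int_{|v|>1}|v|F^X(dv)$ is finite, and then
$$b^Q(H)=\bar b^X+\int_{|v|>1}vF^X(dv).$$
Now (a) follows from [15], II.2.29. By the same result, for (b) it suffices to show that $\int\!\int_{|v|>1}|v|F^X(dv)\,d\Lambda$ is finite on bounded intervals.

Let $J_t=\sum_{s\le t}|\Delta X_s|I_{\{\Delta X_s<-1\}}$. At $\tau=\inf\{t\mid |X_t|\vee J_t>n\}$ we have $J_\tau\le2n+X_\tau^-$. So $J$ is locally integrable, which settles the integral over $v<-1$. The last display then settles the integral over $v>1$. □

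2.3. *The implicit constraint.*

LEMMA 4. *There are feasible strategies $H^1=0,H^2,\dots$ such that the sets*
$$\Gamma^W_t(\omega)\triangleq\operatorname{cl}\{H^j_t(\omega)\mid j\ge1\}$$
*contain every feasible strategy $\mu$-a.e. This determines $\Gamma^W$ up to a $\mu$-null set, and $\Gamma^W$ is convex $\mu$-a.e.*

PROOF. For $q\in\mathbb Q^d$, the $\mu$-essential infimum of $|q-H|$ over feasible $H$ is the infimum over a countable subfamily. Let $(H^j)$ enumerate $0$ and all these subfamilies. If $H$ is feasible, then a.e. $\operatorname{dist}(q,\Gamma^W)\le|q-H|$ for all rational $q$, so $H\in\Gamma^W$ a.e. Uniqueness is immediate. Convexity follows because each $(H^i+H^j)/2$ is feasible. □

For $Q\ll P$, put
$$s^Q_t=\sup_{h\in\Gamma^W_t}b^Q_t(h)=\sup_jb^Q_t(H^j_t).$$
The two suprema agree because $b^Q_t$ is continuous on its domain, which is closed. So $s^Q$ is predictable, with values in $[0,\infty]$.

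DEFINITION 5. For $Q\in\mathcal P$, let

$$\alpha(Q)=E_Q\Big[\int_0^Ts^Q\,d\Lambda\Big],\qquad\beta(Q)=\sup_{X\in\mathcal X}\ \lim_{K\to\infty}\ \sup_\tau E_Q[(X_\tau^--K)^+].\tag{7}$$

The term $\alpha$ is the usual penalty attached to the constraint $H\in\Gamma^W$. The term $\beta$ measures the lack of uniform integrability of intermediate losses, which is the source of gains from doubling. It vanishes if $W\in L^1(Q)$. In particular, *$\beta=0$ on $\mathcal P$ when $W$ is weakly compatible.*

**3. The dual problem.** In this section $W$ is an arbitrary loss bound.

3.1. *Dual variables.* For $Y\in L^{\widehat\Phi}_+$, set

$$\pi(Y)=\sup_{X\in\mathcal X}E[YX_T]\in[0,\infty].\tag{8}$$

We write $\pi(Q)=\pi(dQ/dP)$ and $\mathcal Q=\{Q\in\mathcal P\mid\pi(Q)<\infty\}$. The next two lemmas are functional analytic. The idea of replacing singular functionals by a support function such as (8) is taken from [3, 14].

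LEMMA 6. *For $Q\in\mathcal P$, with $\min\varnothing=\infty$,*
$$\pi(Q)=\min\{\|z_s\|\mid z\in\mathcal M^W,\ z_r=Q\}.$$

PROOF. Let $z=Q+z_s\in\mathcal M^W$ and $X\in\mathcal X$. Then $X_T\wedge n\in C^W$, so
$$E_Q[X_T\wedge n]\le-z_s(X_T\wedge n)\le z_s(X_T^-)\le\|z_s\|.$$
Hence $\pi(Q)\le\|z_s\|$.

Conversely, suppose $\pi(Q)<\infty$ and consider the sublinear functional $p(f)=\pi(Q)\theta(f^-)$ on $L^{\widehat u}$. If $g\in C^W$ is dominated by $(H\cdot S)_T$ with $H\in\mathcal H^W$, then $H/c$ is feasible for every $c>\theta(g^-)$. Thus $E_Q[g]\le p(g)$. It follows that
$$q(f)=\inf_{g\in C^W}\{p(f+g)-E_Q[g]\}$$
is sublinear and satisfies $-p(-f)\le q(f)\le p(f)$. By the Hahn–Banach theorem, there is a linear functional $z_s$ with $-z_s\le q$.

For $g\in C^W$ we obtain $z_s(g)\le q(-g)\le-E_Q[g]$. For all $f$ we obtain $|z_s(f)|\le\pi(Q)\theta(f)$. So $z_s$ is singular, $\|z_s\|\le\pi(Q)$ and $Q+z_s\in\mathcal M^W$. □

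LEMMA 7. *For $Y\in L^{\widehat\Phi}_+$,*

$$\sup_B\{U^W(B)-E[YB]\}=E[\Phi(Y)]+\pi(Y),\tag{9}$$

*whether $B$ runs over $L^\infty$ or over $M^{\widehat u}$. If $U^W(B)<u(\infty)$ for some $B$, then $U^W$ is finite and continuous on $M^{\widehat u}$ and, for this $B$,*

$$U^W(B)=\min_{Y\in L^{\widehat\Phi}_+\setminus\{0\}}\{E[\Phi(Y)]+E[YB]+\pi(Y)\}.\tag{10}$$

*The minimizers are the supergradients of $U^W$ at $B$.*

PROOF. The Fenchel inequality gives "$\le$" in (9). For the converse, take $X\in\mathcal X$, $\delta\in(0,1)$ and $\xi\in L^\infty$. Put $G_n=\{|X_T|\le n\}$ and $B_n=(\xi-\delta X_T)I_{G_n}$. Then
$$U^W(B_n)-E[YB_n]\ge E[(u(\xi)-Y\xi+\delta YX_T)I_{G_n}]-E[\widehat u(\delta X_T^-)I_{G_n^c}].$$
The right side tends to $E[u(\xi)-Y\xi]+\delta E[YX_T]$. By monotone convergence, the supremum of the first term over $\xi$ is $E[\Phi(Y)]$. This proves (9).

The function $U^W$ is concave on $M^{\widehat u}$, and $U^W(B')\ge-E[\widehat u(B')]>-\infty$ for all $B'$. If it is finite at one point, it is therefore finite everywhere. Being bounded below on the unit ball, it is continuous. So it has a supergradient $Y\in L^{\widehat\Phi}$ at $B$.

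Any such $Y$ is nonnegative, by monotonicity. It is nonzero, since otherwise $U^W(B)\ge U^W(n)\ge u(n)$ for all $n$. Now (10) and the last assertion follow from (9). □

3.2. *The value process of a pricing measure.* Let $\mathcal X_t$ be the set of $X\in\mathcal X$ that vanish on $[0,t]$. For $Q\in\mathcal Q$, all terminal values of processes in $\mathcal X$ are $Q$-integrable. Define

$$R^Q_t=\operatorname*{ess\,sup}_{X\in\mathcal X_t}E_Q[X_T\mid\mathcal F_t].\tag{11}$$

PROPOSITION 8. *Let $Q\in\mathcal Q$. Then $R=R^Q$ has a càdlàg version. It is a nonnegative $Q$-supermartingale with $R_0=\pi(Q)$ and $\lim_{t\to\infty}R_t=0$. For every $X\in\mathcal X$, the process*
$$D^X_t\triangleq X_t+R_t-E_Q[X_T\mid\mathcal F_t]$$
*is a nonnegative $Q$-supermartingale.*

PROOF. By (5), $\mathcal X_t$ is stable under pasting along sets in $\mathcal F_t$. Hence $R_t$ is the increasing limit of $E_Q[X^m_T\mid\mathcal F_t]$ for some $X^m\in\mathcal X_t$. Since $0\in\mathcal X_t\subseteq\mathcal X_s$ for $s\le t$, the process $R$ is a nonnegative supermartingale. Clearly $R_0=\pi(Q)$.

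Fix $X\in\mathcal X$ and let $G_n=\{|X_t|\le n\}$. The negative part of $I_{G_n}(X-X_{\cdot\wedge t})$ is at most $X^-+n$. As $W\ge1$, this process lies in $\mathcal X_t$. Therefore $D^X_t\ge0$ on each $G_n$, and so a.s.

Next, switch from $X$ to $X^m$ on $G_n$:
$$X'=X_{\cdot\wedge t}+I_{G_n}X^m+I_{G_n^c}(X-X_{\cdot\wedge t}).$$
This process equals $X$ on $[0,t]$ and on $G_n^c$, and it is at least $X^m-n$ elsewhere. By (5), $X'\in\mathcal X$. For $s\le t$, the inequality $D^{X'}_s\ge0$ reads
$$D^X_s\ge E_Q\Big[I_{G_n}\big(X_t+E_Q[X^m_T\mid\mathcal F_t]-E_Q[X_T\mid\mathcal F_t]\big)\ \Big|\ \mathcal F_s\Big].$$
Letting $m\to\infty$ and then $n\to\infty$ gives $D^X_s\ge E_Q[D^X_t\mid\mathcal F_s]$.

The right limit $R_{t+}$ along the rationals exists and satisfies $R_{t+}\le R_t$. For $X\in\mathcal X_t$, letting $s\downarrow t$ in $D^X_s\ge0$ gives $E_Q[X_T\mid\mathcal F_t]\le R_{t+}$. So $R_{t+}=R_t$, and $R$ has a càdlàg version.

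Finally, $\lim_tR_t=\lim_tD^X_t$ has expectation at most $D^X_0=\pi(Q)-E_Q[X_T]$, which can be made arbitrarily small. □

3.3. *Minimax theorem.*

THEOREM 9. *Let $W$ be any loss bound.*

1. *For every $Q\in\mathcal P$,*
$$\min\{\|z_s\|\mid z\in\mathcal M^W,\ z_r=Q\}=\pi(Q)=\alpha(Q)+\beta(Q).\tag{12}$$
2. *If $B\in M^{\widehat u}$ and $U^W(B)<u(\infty)$, then*
$$U^W(B)=\min_{\lambda>0,\ Q\in\mathcal P}\Big\{E\Big[\Phi\Big(\lambda\frac{dQ}{dP}\Big)\Big]+\lambda E_Q\Big[B+\int_0^T\sup_{h\in\Gamma^W_t}b^Q_t(h)\,d\Lambda_t\Big]+\lambda\beta(Q)\Big\}.\tag{13}$$
3. *For $Q\in\mathcal Q$,*
$$R^Q_t=E_Q\Big[\int_{(t,T]}s^Q\,d\Lambda\ \Big|\ \mathcal F_t\Big]+L^Q_t,\tag{14}$$
*where $L^Q$ is a nonnegative $Q$-local martingale with $L^Q_0=\beta(Q)$ and $L^Q_T=0$.*

*If $W$ is weakly compatible, then $\beta$ and $L^Q$ vanish.*

PROOF. By Lemmas 6 and 7, it remains to prove $\pi=\alpha+\beta$ and (14).

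Suppose first that $\alpha(Q)+\beta(Q)<\infty$, and let $X=H\cdot S\in\mathcal X$. Then $\sup_\tau E_Q[X^-_\tau]<\infty$ and $b^Q(H)\le s^Q$. By Lemma 3, $X-\int s^Qd\Lambda$ is a local supermartingale under $Q$. So there are bounded stopping times $\tau_n\uparrow\infty$ with $E_Q[X_{\tau_n}]\le\alpha(Q)$. Fatou's lemma gives
$$E_Q[X_T]\le\liminf_nE_Q[X_{\tau_n}\vee(-K)]\le\alpha(Q)+\sup_\tau E_Q[(X_\tau^--K)^+].$$
Letting $K\to\infty$, we obtain $\pi(Q)\le\alpha(Q)+\beta(Q)$.

Now suppose that $\pi(Q)<\infty$. Let $A$ be the predictable increasing process in the Doob–Meyer decomposition of $R=R^Q$. By Proposition 8, every $X\in\mathcal X$ is special under $Q$, and $A-A^X$ is the increasing process of the nonnegative supermartingale $D^X$. In particular,
$$E_Q[(A-A^X)_T]\le\pi(Q)-E_Q[X_T].$$
Taking $X=H^j\cdot S$ shows that $dA\ge b^Q(H^j)\,d\Lambda$ for every $j$, and hence $dA\ge s^Qd\Lambda$. On the other hand, $dA^X\le s^Qd\Lambda$ for every $X\in\mathcal X$. Therefore
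$$0\le E_Q\Big[A_T-\int_0^Ts^Qd\Lambda\Big]\le\inf_{X\in\mathcal X}\{\pi(Q)-E_Q[X_T]\}=0.$$
So $A=\int s^Qd\Lambda$ and $E_Q[A_T]=\alpha(Q)$.

The process $R+A$ is a nonnegative local martingale with limit $A_T$. Hence $L^Q=R+A-E_Q[A_T\mid\mathcal F_\cdot]$ is a nonnegative local martingale, with $L^Q_T=0$ and $L^Q_0=\pi(Q)-\alpha(Q)$. From $D^X\ge0$ we obtain
$$X^-\le L^Q+E_Q[A_T+X_T^-\mid\mathcal F_\cdot].$$
Thus, for every stopping time $\tau$,
$$E_Q[(X_\tau^--K)^+]\le L^Q_0+E_Q[(A_T+X_T^--K)^+].$$
It follows that $\beta(Q)\le\pi(Q)-\alpha(Q)$. Together with the first part, this proves (12) and $L^Q_0=\beta(Q)$. □

**4. Primal optima and optimal strategies.** *From now on, $u$ is strictly increasing.* As in [6], the optimum is sought in an enlarged domain:
$$\mathcal K=\{k:\Omega\to(-\infty,\infty]\mid k\in L^1(Q)\text{ and }E_Q[k]\le\pi(Q)\ \text{for all }Q\in\mathcal Q\}.$$
It contains $X_T$ for every $X\in\mathcal X$.

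We need three known facts about the semimartingale topology.

(i) Nonnegative supermartingales $V^n$ with $V^n_0\to0$ converge to $0$. This follows from Burkholder's inequality $cP(\sup_t|(\psi\cdot V)_t|\ge c)\le9E[V_0]$, valid for nonnegative supermartingales $V$ and simple predictable $|\psi|\le1$; see [10].

(ii) The space $\{H\cdot S\mid H\in L(S)\}$ is closed [18].

(iii) By [12], there is a predictable process $\Pi$ of orthogonal projections with the following property. If $H\in L(S)$ and $H'$ is predictable, then $H'\in L(S)$ and $H'\cdot S=H\cdot S$ if and only if $\Pi H'=\Pi H$ a.e. Moreover, if $\Gamma\ni0$ is a predictable closed-valued correspondence and $\Pi\Gamma$ is a.e. closed, then the integrals of $\Gamma$-valued integrands form a closed set.

The next proposition is a counterpart of the classical principle that a claim is replicable when its maximal price is attained [1].

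PROPOSITION 10. *Let $Q^*\in\mathcal Q$ and $k\in L^1(Q^*)$. Suppose that $E_Q[k]\le\pi(Q)$ for all $Q\in\mathcal Q$ with bounded density relative to $Q^*$.*

(a) *There are $X^n\in\mathcal X$ with $E_{Q^*}[(k-X^n_T)^+]\to0$.*

(b) *If $E_{Q^*}[k]=\pi(Q^*)$, every such sequence converges in the semimartingale topology of $Q^*$ to*
$$X^*=E_{Q^*}[k\mid\mathcal F_\cdot]-R^{Q^*}.\tag{15}$$
*Under $Q^*$ we have $X^*=H^*\cdot S$ for some integrand $H^*$, and $X^*_T=k$. If $Q^*\sim P$, every such integrand lies in $\Gamma^W$ $\mu$-a.e.*

PROOF. (a) Otherwise $k$ can be strictly separated in $L^1(Q^*)$ from the convex set $\{X_T\mid X\in\mathcal X\}-L^1_+(Q^*)$. The separating element of $L^\infty(Q^*)$ is nonnegative and nonzero. After normalization it defines $Q\in\mathcal P$ with $\pi(Q)<E_Q[k]$, contrary to the hypothesis.

(b) Since $E_{Q^*}[X^n_T]\le\pi(Q^*)=E_{Q^*}[k]$, we have $X^n_T\to k$ in $L^1(Q^*)$. In the identity
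$$X^n-X^*=D^{X^n}+E_{Q^*}[(X^n_T-k)^+\mid\mathcal F_\cdot]-E_{Q^*}[(X^n_T-k)^-\mid\mathcal F_\cdot],$$
the three processes on the right are nonnegative supermartingales whose initial values tend to $0$. So (i) and (ii), applied under $Q^*$, give the convergence and the representation. Proposition 8 gives $X^*_T=k$.

Let $Q^*\sim P$. Integrands with values in $\ker\Pi$ have zero gains and so are feasible. Hence $\ker\Pi\subseteq\Gamma^W$ a.e. A closed convex set is invariant under translation by any subspace it contains. So $\Pi\Gamma^W=\Gamma^W\cap\operatorname{range}\Pi$ is closed, and $h\in\Gamma^W$ if and only if $\Pi h\in\Gamma^W$. The last claim now follows from (iii). □

THEOREM 11. *Let $W$ be any loss bound and let $B\in M^{\widehat u}$ satisfy $U^W(B)<u(\infty)$. Let $(\lambda^*,Q^*)$ solve (13) and put $Y=\lambda^*dQ^*/dP$.*

1. *We have $U^W(B)=\sup_{k\in\mathcal K}E[u(B+k)]$. The supremum is attained if*
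$$E[\Phi((1-\epsilon)Y)]+E[\Phi((1+\epsilon)Y)]<\infty\quad\text{for some }\epsilon\in(0,1).\tag{16}$$
2. *Let $k^*$ be any maximizer, whether or not (16) holds. Then $k^*=\infty$ on $\{Y=0\}$, and there is an $H^*$, $S$-integrable under $Q^*$, such that*
$$k^*=(H^*\cdot S)_T\quad Q^*\text{-a.s.},\qquad b^{Q^*}(H^*)=\sup_{h\in\Gamma^W}b^{Q^*}(h)\quad Q^*\otimes d\Lambda\text{-a.e.}$$
*The process $H^*\cdot S$ is a limit of elements of $\mathcal X$ in the semimartingale topology of $Q^*$. If $Q^*\sim P$, then $H^*\in\Gamma^W$ $\mu$-a.e.*
3. *In the situation of item 2, every $Q\in\mathcal Q$ satisfies $Q\ll Q^*$, and $H^*\cdot S+R^Q$ is a $Q$-supermartingale on $[0,T]$. For $Q=Q^*$ it is a martingale.*

*If $W$ is weakly compatible, item 3 also holds for $H^*\cdot S-\int s^Qd\Lambda$. In particular, $H^*\cdot S$ is then a supermartingale under every $\sigma$-martingale measure in $\mathcal P$.*

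PROOF. Put $\Psi(f)=\Phi(Y)+Yf-u(f)\ge0$, with $0\cdot\infty=0$. Note that $u(\infty)=\Phi(0)$ is finite if $P(Y=0)>0$. By (13), for $k\in\mathcal K$,

$$U^W(B)-E[u(B+k)]=E[\Psi(B+k)]+\lambda^*(\pi(Q^*)-E_{Q^*}[k]).\tag{17}$$

Both terms on the right are nonnegative. As $\mathcal K$ contains all feasible terminal gains, the supremum over $\mathcal K$ is $U^W(B)$. A claim is a maximizer if and only if both terms vanish.

*Existence.* Assume (16). Let $f_n=B+X^n_T$, with $X^n\in\mathcal X$, be a maximizing sequence. By (17), $\Psi(f_n)\to0$ in $L^1(P)$ and $E_{Q^*}[X^n_T]\to\pi(Q^*)$. For any random variable $V\ge-Y$, the Fenchel inequality and $\Phi\ge0$ give

$$-Vf_n\le\Psi(f_n)+\Phi(Y+V).\tag{18}$$

Taking $V=\pm\epsilon Y$ shows that $(f_n)$ is uniformly integrable under $Q^*$. Forward convex combinations of a maximizing sequence are again maximizing. So, by the theorems of Dunford–Pettis and Mazur, we may assume that $f_n\to f$ in $L^1(Q^*)$ and $Q^*$-a.s., and that $\Psi(f_n)\to0$ $P$-a.s. On $\{Y=0\}$ the last property forces $f_n\to\infty$. We set $f=\infty$ there. Then $\Psi(f)=0$ and $E_{Q^*}[f-B]=\pi(Q^*)$.

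It remains to check that $f-B\in\mathcal K$. Let $Q\in\mathcal Q$ have density $Z$. For small $\eta>0$, the right side of
$$\Phi(Y+\eta Z)\le\Phi(Y)+\widehat\Phi(Y+\eta Z)\le\Phi(Y)+\widehat\Phi((1+\epsilon)Y)+\widehat\Phi((1+1/\epsilon)\eta Z)$$
is integrable. By (18) with $V=\eta Z$, the sequence $(f_n^-)$ is uniformly integrable under $Q$. Fatou's lemma gives $f\in L^1(Q)$ and $E_Q[f-B]\le\pi(Q)$.

*Representation.* Let $k^*$ be any maximizer. Since $\Psi(B+k^*)=0$ and $u$ is strictly increasing, $k^*=\infty$ on $\{Y=0\}$. As $k^*\in L^1(Q)$, every $Q\in\mathcal Q$ satisfies $Q\ll Q^*$.

Also $E_{Q^*}[k^*]=\pi(Q^*)$, so Proposition 10 provides $X^*=H^*\cdot S$. By (15), $X^*+R^{Q^*}$ is a $Q^*$-martingale. By (14), the predictable part of $X^*$ is $\int s^{Q^*}d\Lambda$. Lemma 3(a), applied under $Q^*$, completes item 2.

*Supermartingale property.* Fix $Q\in\mathcal Q$ and apply Proposition 10(a) to $(Q+Q^*)/2\in\mathcal Q$. We obtain $X^n\in\mathcal X$ such that $(k^*-X^n_T)^+\to0$ both in $L^1(Q)$ and in $L^1(Q^*)$. By Proposition 10(b), $X^n_t\to X^*_t$ in $Q^*$-probability, and hence in $Q$-probability.

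By Proposition 8, the processes $X^n+R^Q-E_Q[X^n_T\wedge k^*\mid\mathcal F_\cdot]$ are nonnegative $Q$-supermartingales. By Fatou's lemma, so is their limit $X^*+R^Q-E_Q[k^*\mid\mathcal F_\cdot]$, which vanishes at $T$. This proves item 3. The last assertions follow from (14) with $L^Q=0$. □

**5. Examples.** The first two examples show that each term in (12) can be positive at the optimum.

EXAMPLE 12 (*One period*). Let $S_0=0$ and $W=1+|S_1|\in L^{\widehat u}$. Then
$$\Gamma^W=\{h\mid\theta((hS_1)^-)\le1\},\qquad\alpha(Q)=\sup_{h\in\Gamma^W}hE_Q[S_1].$$
In [6], Example 36, one has $\Gamma^W=[-1,1]$. So the singular norm is $|E_{Q^*}[S_1]|$, as was found there.

EXAMPLE 13 (*Doubling*). Let $u(x)=1-e^{-x}$, let $t_0<t_1<\cdots$ be dates in $(0,T)$ and put $\epsilon_n=2^{-n-1}$. We first define $Q$. Starting from $S_0=0$, the price moves at $t_n$ by $0$ with probability $\epsilon_n$, and by $\pm1$ with probability $(1-\epsilon_n)/2$ each. It is frozen after the first date $t_N$ at which the move is not $-1$. In its natural filtration $S$ is a $Q$-martingale, and
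$$Q(N\ge n)=2^{-n}c_n,\qquad c_n=\prod_{j<n}(1-\epsilon_j)\downarrow c_\infty>0.$$

Take the suitable bound $W=2^N$. Holding $2^n$ shares at $t_n$ produces gains $X^*\ge-W$. Here $X^*_T=1$ if the last move is $+1$, and $X^*_T=1-2^N$ otherwise. Define $P$ by $dP/dQ=\lambda e^{X^*_T}$, where $\lambda$ is the normalizing constant. Then $X^*\in\mathcal X$. Also $Q\in\mathcal P$, because $X^*_T\in L^1(Q)$.

For $X\in\mathcal X$, let $x_n$ be its value just before $t_n$ on $\{N\ge n\}$. On $\{N=n,\Delta S_{t_n}=0\}$ we have $X_T=x_n$, and this event has $P$-probability at least a constant times $4^{-n}e^{-2^n}$. So feasibility implies $\limsup_n2^{-n}x_n^-\le1$. By the martingale property over the first $n$ dates,
$$E_Q[X_T]=\lim_nE_Q[X_TI_{\{N<n\}}]=\lim_n(-x_n)2^{-n}c_n\le c_\infty,$$
with equality for $X^*$. Thus $\alpha(Q)=0$ and $\beta(Q)=\pi(Q)=c_\infty$. Since $u'(X^*_T)=\lambda\,dQ/dP$, both $X^*$ and $(\lambda,Q)$ are optimal for $B=0$. The optimal regular part is a martingale measure, and yet the singular part is not zero.

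EXAMPLE 14 (*The condition $W\ge1$*). Formula (12) can fail if $W$ is allowed to vanish. In two periods, let $\Delta S_1=\pm1$. After a fall let $\Delta S_2=0$, and after a rise let $\Delta S_2=\pm1$. For $W=I_{\{\Delta S_1=-1\}}$, admissibility means that $|H_2|\le H_1$ after a rise, so $\Gamma^W_2=\mathbb R$ there. If $Q(\Delta S_1=1)=1/4$ and the second drift is nonzero, then $\pi(Q)=0$ and $\alpha(Q)=\infty$.

**6. Comparison with earlier theorems.** Let $W$ be a weakly compatible loss bound with $U^W(x)<u(\infty)$. By Theorem 9, $(\lambda,z)$ solves (3) if and only if $(\lambda,z_r)$ solves (13) and $\|z_s\|=\alpha(z_r)$. Assumption (A2) implies (16). Under (A1), the equation $\Psi(x+k^*)=0$ says that $x+k^*=-\Phi'(Y)$, which is the claim $f_x$ of [6], Theorem 29. Thus Theorem 11 answers the question about $f_x$ under the hypotheses of that theorem. Some condition is needed for the existence of a maximizer [21], and we do not claim that (16) is necessary.

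The duality (10) is of the type proved in [3, 14]. The new content of Theorem 9 is the evaluation (12), (14) of its penalty. The process $\int s^Qd\Lambda$ is the upper variation process of Föllmer and Kramkov [13] for the constraint $\Gamma^W$. In their theory the constraint is given and the strategies form a predictably convex family. Here the constraint has to be extracted from a family that need not be predictably convex.

Theorem 11 cannot be obtained from results that presuppose a $\sigma$-martingale measure in $\mathcal P$. For exponential utility, for instance, Theorem 20 below gives a market which satisfies all the hypotheses of Theorem 11 and has no such measure.

**7. The dependence on $W$.** In this section all loss bounds are weakly compatible, and we write $\pi^W$ for $\pi$. Inclusions between random sets hold $\mu$-a.e.

7.1. *The set $\Gamma^W$ as a complete invariant.* The converse implications below use the following condition.

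(M) There is a $\sigma$-martingale measure $Q_0\sim P$ whose density $Z_0$ satisfies $E[\Phi(\lambda Z_0)]<\infty$ for all $\lambda>0$.

Under (M) we have $\pi^W(Q_0)=0$, so $U^W(B)\le E[\Phi(\lambda Z_0)]+\lambda E_{Q_0}[B]$. Hence $U^W(B)<u(\infty)$ for every $B$. This is clear if $u(\infty)=\infty$. Otherwise it follows by letting $\lambda\downarrow0$, since strict monotonicity of $u$ gives $(\Phi(\lambda Z_0)-\Phi(0))/\lambda\downarrow-\infty$.

LEMMA 15. *Assume* (M) *and let $c>0$. If $c\pi^W(Q)\le\pi^{W'}(Q)$ whenever $E[\Phi(dQ/dP)]<\infty$, then $c\Gamma^W\subseteq\Gamma^{W'}$.*

PROOF. Let $H$ be feasible for $W$ and $X=H\cdot S$. By Lemma 3, $X$ is a $Q_0$-local martingale. Let $\tau$ be a bounded stopping time such that $X_{\cdot\wedge\tau}$ is a martingale, and put $k=cX_\tau$. Then $E_{Q_0}[k]=0=\pi^{W'}(Q_0)$.

Let $Q$ have bounded density relative to $Q_0$ and satisfy $\pi^{W'}(Q)<\infty$. The density of $\bar Q=(Q+Q_0)/2$ lies between two positive multiples of $Z_0$, so $E[\Phi(d\bar Q/dP)]<\infty$. Hence
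$$c\pi^W(\bar Q)\le\pi^{W'}(\bar Q)\le\tfrac12\pi^{W'}(Q)<\infty.$$
Proposition 8 and optional stopping give $E_{\bar Q}[X_\tau]\le\pi^W(\bar Q)$. Therefore $E_Q[k]=2E_{\bar Q}[k]\le\pi^{W'}(Q)$.

So Proposition 10 applies to $k$, $Q_0$ and $W'$, with $R^{Q_0}=0$. It yields $cHI_{[0,\tau]}\in\Gamma^{W'}$. Let $\tau$ run through a localizing sequence and $H$ through the $H^j$. □

THEOREM 16. *Let $W$ and $W'$ be weakly compatible.*

(a) *If $\Gamma^W\subseteq\Gamma^{W'}$, then $U^W\le U^{W'}$ on $M^{\widehat u}$. Under* (M), *the inequality $U^W\le U^{W'}$ on $L^\infty$ implies $\Gamma^W\subseteq\Gamma^{W'}$.*

(b) *If $\Gamma^W$ is a cone, then for every $B\in M^{\widehat u}$ with $U^W(B)<u(\infty)$, every solution of (13) has singular norm $\pi^W(Q^*)=0$. Under* (M), *the converse holds.*

PROOF. (a) The inclusion gives $\pi^W\le\pi^{W'}$ by (12), and then $U^W\le U^{W'}$ by Lemma 7. Conversely, (9) shows that $U^W\le U^{W'}$ on $L^\infty$ implies the hypothesis of Lemma 15 with $c=1$.

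(b) If $\Gamma^W$ is a cone, then $s^Q$, and hence $\pi^W$, takes only the values $0$ and $\infty$.

For the converse, let $Q$ have density $Y$ with $E[\Phi(Y)]+\pi^W(Y)<\infty$. By (9), $Y$ lies in the domain of the conjugate of the continuous concave function $U^W$ on the Banach space $M^{\widehat u}$. The Brøndsted–Rockafellar theorem [8] states that the supergradients are norm dense in this domain. So there are supergradients $Y_n\to Y$ in $L^{\widehat\Phi}$.

By Lemma 7, each $Y_n$ solves the dual problem for some endowment, so $\pi^W(Y_n)=0$. For $X\in\mathcal X$ we have $X_T\wedge m\in L^{\widehat u}$, whence
$$E[Y(X_T\wedge m)]=\lim_nE[Y_n(X_T\wedge m)]\le0.$$
Thus $\pi^W(Q)=0$. Lemma 15 therefore applies with $W'=W$ and $c=2$. The convex set $\Gamma^W\ni0$ satisfies $2\Gamma^W\subseteq\Gamma^W$, so it is a cone. □

7.2. *A formula for $\Gamma^W$.* The natural candidate is

$$\Gamma^0_t=\operatorname{cl}\mathcal D_t,\qquad\mathcal D_t=\Big\{h\ \Big|\ \int_{|y|>1}\widehat u((hy)^-)\,F_t(dy)<\infty\Big\}.\tag{19}$$

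The convex set $\mathcal D_t$ is the effective domain of the local expected utility studied in [9]. It ignores the possibility of recovering from a large jump, which we now take into account.

Let $T_0=0$ and let $T_1,T_2,\dots$ be the successive times at which $|\Delta S|>1$. For $c\in\mathbb N$, let $\mathcal R^c_i$ be the set of stochastic integrals $X\ge-cW$ whose integrand vanishes on $[0,T_i]$. For $h\in\mathbb Q^d$, the least expected shortfall after the $i$th large jump is

$$\ell^c_i(h)=\operatorname*{ess\,inf}_{X\in\mathcal R^c_i}E\big[\widehat u((h\Delta S_{T_i}+X_T)^-)\mid\mathcal F_{T_i}\big]\tag{20}$$

on $\{T_i<\infty\}$. We set it equal to $0$ elsewhere. Taking $X=0$ gives $\ell^c_i(h)\le\widehat u((h\Delta S_{T_i})^-)$. So, by the Radon–Nikodym theorem, there is a predictable $\rho^c(h)$, with values in $[0,\infty]$, such that
$$E\Big[\sum_i\psi_{T_i}\ell^c_i(h)\Big]=\int\psi\,\rho^c(h)\,d\mu\qquad\text{for all predictable }\psi\ge0,$$
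and $\rho^c(h)$ is bounded by the integral in (19).

THEOREM 17. *If $W$ is suitable and weakly compatible, then*

$$\Gamma^W=\operatorname{cl}\{h\in\mathbb Q^d\mid\rho^c(h)<\infty\text{ for some }c\in\mathbb N\}.\tag{21}$$

*Moreover, $\Gamma^0\subseteq\Gamma^W$, and $\mathcal D$ is a neighborhood of $0$.*

PROOF. Denote the right side of (21) by $\widetilde\Gamma$.

*Step 1: $\Gamma^0\subseteq\widetilde\Gamma$.* Choose $\eta\in(0,1]$ with $E[\widehat u(\eta W)]<\infty$. By suitability, there is a predictable $\varphi>0$ with $\varphi|\Delta S|\le\eta W$. Then
$$E\Big[\int_0^{T_i}\!\int_{|y|>1}\widehat u(\varphi|y|)\,F(dy)\,d\Lambda\Big]\le iE[\widehat u(\eta W)].$$
So $\mathcal D$ contains the ball of radius $\varphi$, and its rational points are dense in $\Gamma^0$. At these points $\rho^c$ is finite.

*Step 2: $\widetilde\Gamma\subseteq\Gamma^W$.* Fix $h\in\mathbb Q^d$ and $c,i,m,n\in\mathbb N$. Put
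$$G=\{\rho^c(h)\le m,\ \varphi\ge1/m\}\cap(T_{i-1},T_i],\qquad X=(hI_G)\cdot S,$$
and $\tau=n\wedge\inf\{t\mid|X_t|>n\}$. Then $X_{\cdot\wedge\tau}\ge-n-m|h|W$. Let $\Omega'=\{T_i\le\tau,\ I_G(T_i)=1\}\in\mathcal F_{T_i}$. On $\Omega'$ we have $X_\tau\ge-n+h\Delta S_{T_i}$, and off $\Omega'$ we have $X_\tau\ge-n-|h|$.

Since $S$-integrability is a local property, $\mathcal R^c_i$ is stable under pasting along countable $\mathcal F_{T_i}$-measurable partitions. So some $X'\in\mathcal R^c_i$ comes within $1$ of the essential infimum in (20). Let $g=I_{\Omega'}(h\Delta S_{T_i}+X'_T)^-$. Then
$$E[\widehat u(g)]\le1+\int_G\rho^c(h)\,d\mu<\infty.$$
The process $X_{\cdot\wedge\tau}+I_{\Omega'}X'$ is bounded below by a multiple of $-W$, and its terminal loss is at most $n+|h|+g$. Hence it lies in $\mathcal X$. Its integrand equals $h$ on $G\cap[0,\tau]$, so $h\in\Gamma^W$ there. Letting the parameters vary gives the inclusion.

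*Step 3: $\Gamma^W\subseteq\widetilde\Gamma$.* By Steps 1 and 2, $\Gamma^W$ is the closure of its rational interior points. Fix $h\in\mathbb Q^d$ and $m\ge2$. Put $\delta=1-1/m$ and $X^j=H^j\cdot S$. Let $G_m$ be the predictable set on which
$$h\in\delta\operatorname{conv}\{H^1,\dots,H^m\}\qquad\text{and}\qquad\max_{j\le m}|X^j_-|\le m.$$
The convex hull of all the $H^j$ contains $0$ and the interior of $\Gamma^W$. So the sets $G_m$ cover $\{h\in\operatorname{int}\Gamma^W\}$.

On $\Omega'=\{T_i<\infty,\ I_{G_m}(T_i)=1,\ h\Delta S_{T_i}<0\}$, choose $\mathcal F_{T_i}$-measurable convex weights $w_1,\dots,w_m$ with $h=\delta\sum_jw_jH^j_{T_i}$. Put
$$V=\delta\sum_jw_jX^j,\qquad X=I_{\Omega'}(V-V_{\cdot\wedge T_i}).$$
On $\Omega'$ we have $V_{T_i}=V_{T_i-}+h\Delta S_{T_i}\le m$. Hence $X\in\mathcal R^c_i$ for some $c$. Also, on $\Omega'$,
$$(h\Delta S_{T_i}+X_T)^-=(V_T-V_{T_i-})^-\le m+\delta\max_{j\le m}(X^j_T)^-.$$
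By (5), the right side has $\theta\le\delta<1$. Since $\ell^c_i(h)=0$ where $h\Delta S_{T_i}\ge0$, we conclude that $E[I_{G_m}(T_i)\ell^c_i(h)]<\infty$. Thus $\rho^c(h)<\infty$ a.e. on $G_m\cap(T_{i-1},T_i]$. □

So $W$ matters only through the credit it provides for recovering from large jumps. If the investment opportunities are uniformly limited, this credit does not enlarge $\Gamma^W$.

COROLLARY 18. *Suppose that $\widehat u(y)/y^r$ is nondecreasing on $[y_0,\infty)$ for some $r>1$ and $y_0>0$. Suppose that an equivalent $\sigma$-martingale measure $Q_0$ has a density process $Z$ with*
$$E\big[(Z_T/Z_\tau)^{r/(r-1)}\mid\mathcal F_\tau\big]\le K$$
*for a constant $K$ and all stopping times $\tau$. Then $\Gamma^W=\Gamma^0$ for every suitable and weakly compatible $W$. In particular, $U^W$ is the same for all such $W$.*

PROOF. We have $W\in L^r\subseteq L^1(Q_0)$. So each $X\in\mathcal R^c_i$ is a $Q_0$-supermartingale on $[0,T]$, by Lemma 3 and Fatou's lemma. Put $\xi=(h\Delta S_{T_i})^-$ and $g=(h\Delta S_{T_i}+X_T)^-$. For $\delta\in(0,1)$,
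$$\xi\le E_{Q_0}[g\mid\mathcal F_{T_i}]\le\delta\xi+E_{Q_0}[gI_{\{g>\delta\xi\}}\mid\mathcal F_{T_i}].$$
On $\{\delta\xi\ge y_0\}$, Hölder's inequality gives
$$((1-\delta)\xi)^r\le K^{r-1}E[g^rI_{\{g>\delta\xi\}}\mid\mathcal F_{T_i}]\le K^{r-1}\frac{(\delta\xi)^r}{\widehat u(\delta\xi)}E[\widehat u(g)\mid\mathcal F_{T_i}].$$
Hence $\widehat u(\delta\xi)\le\widehat u(y_0)+K_\delta\ell^c_i(h)$ for a constant $K_\delta$. Passing to compensators,
$$\int_{|y|>1}\widehat u((\delta hy)^-)\,F(dy)\le\widehat u(y_0)F(|y|>1)+K_\delta\rho^c(h).$$
So $\rho^c(h)<\infty$ implies $\delta h\in\mathcal D$ for all rational $\delta\in(0,1)$, and thus $h\in\Gamma^0$. Apply Theorems 17 and 16(a). □

COROLLARY 19. *Let $T<\infty$ and let $S$ be a Lévy process relative to $(\mathcal F_t)$, with no arbitrage in $\mathcal H^1$. If $\liminf_{x\to-\infty}xu'_-(x)/u(x)>1$, then $\Gamma^W$ is the deterministic set (19) for every suitable and weakly compatible $W$.*

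PROOF. The condition on $u$ provides $r>1$ and $y_0$ as in Corollary 18. We construct $Q_0$ by a damped Esscher transform, following the idea of [19].

Let $J_t=\sum_{s\le t}|\Delta S_s|^2I_{\{|\Delta S_s|>1\}}$. For $\eta\in\mathbb R^d$, the Lévy process $\eta S-J$ has jumps bounded above. So all its positive exponential moments are finite ([20], Theorem 25.17). Put $\phi(\eta)=E[e^{\eta S_T-J_T}]$.

If $\eta S_T\ge0$ a.s., then $\eta S$ is a subordinator, and it vanishes by absence of arbitrage. Hence $\phi$ is coercive on the orthogonal complement of $\{\eta\mid\eta S_T=0\}$, and it has a minimizer $\eta^*$.

The density process $Z_t=e^{\eta^*S_t-J_t}/E[e^{\eta^*S_t-J_t}]$ turns $S$ into a Lévy process with $E_{Q_0}[S_T]=\nabla\phi(\eta^*)/\phi(\eta^*)=0$. By the independence and stationarity of increments, $Z$ satisfies the reverse Hölder inequality for every exponent. □

7.3. *A dichotomy.* Recall that $\widehat u\in\Delta_2$ means $\limsup_{y\to\infty}\widehat u(2y)/\widehat u(y)<\infty$. In that case every weakly compatible bound is compatible, and the independence of $W$ is known from [4, 7]. It also follows from Theorem 17, since $\mathcal D$ is then both a cone and a neighborhood of $0$, so that $\Gamma^W=\mathbb R^d$. We show that no other utility function has this property in all markets.

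THEOREM 20. *Suppose that $\widehat u\notin\Delta_2$. Then there is a market with one asset, an equivalent martingale measure, and two suitable and weakly compatible bounds $W\le W'$ such that*
$$U^W(x)<u(\infty)=U^{W'}(x)\qquad\text{for all }x\in\mathbb R.$$
*In this market no $\sigma$-martingale measure belongs to $\mathcal P$.*

PROOF. *The parameters.* Since $\widehat u\notin\Delta_2$, we have $\widehat u(y)/y\to\infty$, and $\limsup_{y\to\infty}\widehat u(cy)/\widehat u(y)=\infty$ for every $c>1$. We choose $y_n$ inductively, and put
$$v_n=4n^2y_n,\qquad a_n=\frac{\widehat u(v_n)}{n\widehat u(y_n)}\ge1.$$
The requirements are $y_n\ge n$, $y_n\ge2y_{n-1}$ (with $y_0=0$), and
$$\widehat u((1+1/n)y_n)\ge8^n\widehat u(y_n),\qquad\widehat u(y_n)/y_n\ge\max\{1,\,4n\gamma a_1\cdots a_{n-1}\}.$$
Set $p_n=8^{-n}/\widehat u(y_n)$ and $q_n=8^{-n}/\widehat u(v_n)$. Then

$$q_n\le p_n\le8^{-n}/y_n,\qquad na_nq_n=p_n,\qquad\gamma a_1\cdots a_n\le\widehat u(v_n)/v_n.\tag{22}$$

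*The market.* Choose disjoint infinite sets of integers $N_j\subseteq\{n\ge j2^j\}$, $j\ge1$. Starting from $S_0=0$, the price moves in independent successive rounds. Each round consists of two deterministic dates in $(0,T)$, and the filtration is the natural one. The two increments of round $j$ are:

- $(-y_n,+1)$ with probability $p_n$, for $n\in N_j$ (a *single crash* of type $n$);
- $(-y_n,-n)$ with probability $q_n$, for $n\in N_j$ (a *double crash* of type $n$);
- $(2^{-j},0)$ with the remaining probability, which exceeds $1/2$.

Only finitely many crashes occur, so $S$ has finite variation. The measure $P$ is carried by the countable set of paths with finitely many crashes, and it charges each of them.

Let $W$ be $1$ plus the sum of the $y_n$ over all crashes that occur. Let $V$ be the largest $v_n$ over the double crashes, with $V=0$ if there are none. Put $W'=W+V$.

Since $|S|\le2W$, both bounds are suitable. If $y^*$ is the largest $y_n$ that occurs, then $W\le1+2y^*$. Moreover,
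$$E[\widehat u(y^*)]\le\sum_n(p_n+q_n)\widehat u(y_n)<\infty,\qquad E[\widehat u(V)]\le\sum_nq_n\widehat u(v_n)<\infty.$$
So both bounds are weakly compatible.

Give the outcomes of each round new positive probabilities under which both increments have conditional mean zero. The probability of a crash in round $j$ is then at most $2^{-j}$, so the product measure is equivalent to $P$. Under it $W$ has mean at most $2$, and $S$ is a martingale.

*The value for $W'$.* Trade only in round $j$. Hold $h=j2^j$ shares at the first date, and $hy_n$ shares at the second date after a fall of size $y_n$. The gains $X^{(j)}$ satisfy $X^{(j)}\ge-hW'$. Their terminal value is $j$ if there is no crash in round $j$, and $0$ after a single crash. After a double crash it is $-h(1+n)y_n\ge-v_n/2$.

Thus $X^{(j)}_T\ge-V/2$ and $X^{(j)}_T\to\infty$ a.s. Since $u(x-V/2)$ is integrable, Fatou's lemma gives $U^{W'}(x)=u(\infty)$. It also gives $\pi^{W'}(Q)=\infty$ for every $Q\in\mathcal P$. By (12), no such $Q$ is a $\sigma$-martingale measure.

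*The constraint for $W$.* We claim that $\Gamma^W\subseteq(-\infty,1]$ at the first date of every round. Let $X\ge-cW$ be the gains of a feasible strategy. Fix a round $j$ and a history of the earlier rounds, and let $h$ be the position at the first date of round $j$.

For $n\in N_j$, let $G_n$ (resp. $G_n'$) be the event that this history is followed by a single (resp. double) crash of type $n$, and by no later crash. Then $P(G_n)/p_n$ is a positive constant. On both events $W=y_n+O(1)$, and the gains just after the first fall are $-hy_n+O(1)$, as $n\to\infty$.

Admissibility gives $h\le c$. This holds for every round and history, so on $G_n$ and $G'_n$ the later rounds gain at most $c$ in total. Let $h_n'$ be the position at the second date, which is the same on $G_n$ and $G'_n$. If $h>1$, admissibility on $G_n'$ gives $nh_n'\le cy_n+O(1)$. Therefore
$$X_T\le-hy_n+cy_n/n+O(1)\qquad\text{on }G_n.$$
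Choose $\delta<1$ with $\delta h>1$. For large $n\in N_j$ we have $\delta X_T^-\ge(1+1/n)y_n$ on $G_n$. Since $p_n\widehat u((1+1/n)y_n)\ge1$, it follows that $E[\widehat u(\delta X_T^-)]=\infty$. This contradicts feasibility and proves the claim.

*The value for $W$.* By the claim, feasible gains are at most $1$ on the event that no crash occurs. This event has positive probability. So $U^W(x)<u(\infty)$ if $u$ is bounded above.

It remains to prove $U^W(x)<\infty$ in general. Let $Y$ be $\gamma$ times the product of the $a_n$ over the double crashes that occur. It is integrable, because $\sum_na_nq_n<\infty$. Convexity of $\widehat u$ gives $\widehat\Phi(\widehat u(v)/v)\le\widehat u(v)$ for $v>0$. Since $Y\ge\gamma$, (22) yields
$$\Phi(Y)=\widehat\Phi(Y)\le\widehat u(V)\in L^1(P).$$

Let $Q$ have density $Y/E[Y]$. The rounds remain independent under $Q$. The drift at each second date is zero, because $na_nq_n=p_n$. The drift at the first date of round $j$ is at most $2^{-j}$. It is positive, because
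$$\sum_{n\in N_j}y_n(p_n+a_nq_n)\le2\sum_{n\ge2j}8^{-n}<2^{-j-1}.$$
By the claim and (12), $\pi^W(Q)=\alpha(Q)\le\sum_j2^{-j}=1$. Now (9) gives
$$U^W(x)\le E[\Phi(Y)]+(x+1)E[Y]<\infty.\qquad\square$$

REMARK 21. Two periods already suffice for the value to depend on the loss bound. Fix $x$ and consider the market formed by round $j$ alone, with the two bounds defined as above. Its value for the smaller bound is at most the number $U^W(x)<u(\infty)$ of Theorem 20. Its value for the larger bound is at least $E[u(x+X^{(j)}_T)]$, which tends to $u(\infty)$ as $j\to\infty$.
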